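\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cH{\mathcal H}
\newcommand\cD{\mathcal D}
\newcommand\cA{\mathcal A}
\newcommand\h{\mathfrak h}
\newcommand\one{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

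\numberwithin{equation}{section}

\begin{document}

\title{A short proof of asymptotic completeness for the Dirac equation in Schwarzschild-Anti-de Sitter space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give an elementary proof, for all masses, of Idelon-Riton's asymptotic completeness theorem for Dirac fields outside a Schwarzschild-Anti-de Sitter black hole. It rests on one explicit bounded multiplier and on the variation of constants formula. The asymptotic velocity is obtained as a consequence.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

This paper gives a short and self-contained proof that a massive Dirac field outside a Schwarzschild-Anti-de Sitter black hole behaves, for large times, like a free wave falling into the horizon. This property, asymptotic completeness, was established by G.~Idelon-Riton \cite{IR14} in 2014.

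Time-dependent scattering on black hole backgrounds was developed in the 1980s by J.~Dimock and B.~Kay \cite{DK} for scalar fields. For Dirac fields, completeness was obtained with trace class methods by J.-P.~Nicolas \cite{Ni} in 1995 and F.~Melnyk \cite{Me} in 2003, and with Mourre theory by D.~H\"afner and J.-P.~Nicolas \cite{HN} in 2004.

When the cosmological constant $\Lambda=-3/l^2$ is negative, light reaches infinity in finite time, and the mass term is singular there. A.~Bachelot \cite{Ba} showed on the Anti-de Sitter space that a field of mass $m$ needs a boundary condition exactly when $2ml<1$. F.~Belgiorno and S.~Cacciatori \cite{BC} found the same threshold outside a charged black hole. The proof in \cite{IR14} starts from Bachelot's description of the domain. It then excludes eigenvalues, proves local compactness by gluing the resolvents of two model operators, derives a Mourre estimate, and establishes minimal and maximal velocity estimates. Idelon-Riton later constructed quasimodes \cite{IR16} and studied the resolvent \cite{IR17}, but we know of no other proof of completeness for this problem.

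\medskip
Let us state the results, which are those of \cite{IR14}; only the proof is new. The Hilbert space $\cH$, the Dirac Hamiltonian $H_m$ and the matrix $\Gamma=\diag(1,-1,-1,1)$ are described in Section~\ref{sec:eq}. The operator $H_m$ carries its maximal domain if $2ml\geq1$, and the MIT boundary condition if $2ml<1$.

\begin{prop}\label{prop:sa}
The operator $H_m$ is self-adjoint for every $m>0$.
\end{prop}

The comparison operator is $H_c=-i\Gamma\partial_x$ on $x<0$, with the boundary conditions $\varphi_1(0)=-\varphi_3(0)$ and $\varphi_2(0)=\varphi_4(0)$.

\begin{theo}[Asymptotic completeness]\label{th:main}
Let $m>0$. The wave operators
\[
\Omega=\slim_{t\to\infty}e^{itH_c}e^{-itH_m},\qquad
W=\slim_{t\to\infty}e^{itH_m}e^{-itH_c}
\]
exist on the whole of $\cH$. They are unitary and $\Omega^*=W$. The same holds for $t\to-\infty$.
\end{theo}

\begin{theo}[Asymptotic velocity]\label{th:vel}
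Let $m>0$ and $\cA=\Gamma x$. For every bounded continuous function $J$ on $\R$,
\[
\slim_{t\to\infty}e^{itH_m}J\Big(\frac{\cA}{t}\Big)e^{-itH_m}=J(1)\,\mathrm{Id}.
\]
Thus the asymptotic velocity $P_m^+$ exists and is the identity.
\end{theo}

On each spherical harmonic, $H_m$ takes the form $-i\Gamma\partial_x+V(x)$ on the half-line $x<0$. The conjugate operator of \cite{IR14} is $\Gamma x$, and its commutator with $V$ is an error term that has to be shown relatively compact. We use instead the bounded multiplier
\begin{equation}\label{eq:mult}
\Gamma\,\Big(1-\exp\Big(2\int_x^a w\Big)\Big)\one_{x\leq a},\qquad a<0,\quad w\geq\abs{V}.
\end{equation}
Its derivative dominates its commutator with $V$ at every point, whatever the size of $V$, and it vanishes near the boundary. This gives an integrated decay estimate on $x\leq a$ for all energies at once. The only other thing to check is that the field cannot concentrate at $x=0$, and this follows by solving two scalar first order equations. The Cauchy--Schwarz inequality then yields both wave operators. No compactness, resolvent estimate, trace class theory, Mourre theory or preliminary study of the spectrum is needed. We take for granted only Stone's theorem and the usual separation of variables.

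The ingredients have precedents. Passing from a positive commutator with a bounded operator to integrated decay, and from there to wave operators, is the method of C.~Putnam, T.~Kato and R.~Lavine, see \cite{Ka66,Ka68,La} and \cite[Section XIII.7]{RS}. We write out the few lines required. Weights built from $\exp\int\abs V$ are used to absorb integrable potentials by K.~Datchev and J.~Shapiro \cite{DS}, in resolvent estimates for Schr\"odinger operators on the line. Virial identities for Dirac equations, of the kind in Lemma~\ref{lem:comm}, are used for instance by S.~Herr, C.~Maul\'en and C.~Mu\~noz \cite{HMM}. The analysis at $x=0$ in Section~\ref{sec:ham} is a reduced version of the one in \cite{Ba,IR14}. Our contribution is the observation that \eqref{eq:mult}, together with this analysis, is enough for the theorem.

\medskip
Here is the plan of the paper. Section~\ref{sec:eq} introduces the equation and the class of potentials. Section~\ref{sec:ham} treats the boundary and proves self-adjointness. Section~\ref{sec:prop} contains the multiplier estimate and the decay of the local energy. Theorems \ref{th:main} and \ref{th:vel} are proved in Sections \ref{sec:ac} and \ref{sec:vel}.

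\section{The space-time and the Dirac equation}\label{sec:eq}

This section fixes the notation, which follows \cite{IR14}, and isolates the properties of the potentials that will be used.

\subsection{The space-time}

Let $M,l>0$ and $F(r)=1-\frac{2M}{r}+\frac{r^2}{l^2}$. The function $F$ has a single positive zero $r_0$, which is simple. The exterior of the black hole is $\R_t\times\left]r_0,\infty\right[\times\mathbb S^2$ with the metric $F\,dt^2-F^{-1}dr^2-r^2d\omega^2$. The coordinate
\[
x=-\int_r^\infty\frac{d\rho}{F(\rho)}\in\left]-\infty,0\right[
\]
sends the horizon to $-\infty$ and the Anti-de Sitter infinity to $0$.

\subsection{The Dirac equation}

We use the matrices
\begin{gather*}
\gamma^0=i\begin{pmatrix}0&\mathrm{Id}\\-\mathrm{Id}&0\end{pmatrix},\qquad
\gamma^j=i\begin{pmatrix}0&\sigma^j\\ \sigma^j&0\end{pmatrix},\quad j=1,2,3,\\
\sigma^1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
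\sigma^2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma^3=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\end{gather*}
The $\gamma$ matrices are unitary and anticommute pairwise, $\gamma^0$ is Hermitian, and the other three are skew-Hermitian. We have $\Gamma=-\gamma^0\gamma^1=\diag(1,-1,-1,1)$. After rescaling the spinor by $rF^{1/4}$, the Dirac equation reads $\partial_t\varphi=iH_m\varphi$ in $\cH=L^2(\left]-\infty,0\right[\times\mathbb S^2,dx\,d\omega;\C^4)$, where
\[
H_m=-i\Gamma\partial_x+iA(x)D_{\mathbb S^2}-mB(x)\gamma^0,\qquad A=\frac{F^{1/2}}{r},\quad B=F^{1/2},
\]
and $D_{\mathbb S^2}=\gamma^0\gamma^2\big(\partial_\theta+\frac12\cot\theta\big)+\gamma^0\gamma^3\frac1{\sin\theta}\partial_\phi$.

The spinorial harmonics (see \cite{Ba}) give an orthogonal decomposition $\cH=\bigoplus\cH_{s,n}$, indexed by $s\in\N+\frac12$ and $n\in\Z+\frac12$ with $\abs n\leq s$. Each $\cH_{s,n}$ is identified with
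\[
\h=L^2(\left]-\infty,0\right[;\C^4)
\]
in such a way that $\gamma^0$ and $\gamma^1$ act by the same matrices and $iD_{\mathbb S^2}$ acts as $(s+\frac12)\gamma^0\gamma^2$. So $H_m$ acts on the component $\varphi_{s,n}\in\h$ of $\varphi$ as
\begin{equation}\label{eq:radial}
-i\Gamma\partial_x+V_s,\qquad V_s=\big(s+\tfrac12\big)A\gamma^0\gamma^2-mB\gamma^0 .
\end{equation}
The domain of $H_m$ consists of the $\varphi\in\cH$ such that $H_m\varphi\in\cH$, the expression \eqref{eq:radial} being applied to each component in the sense of distributions. When $2ml<1$ we require in addition the MIT condition
\begin{equation}\label{eq:MIT}
\norm{(\gamma^1+i)\varphi(x,\cdot)}_{L^2(\mathbb S^2)}=o(\abs x^{1/2}),\qquad x\to0.
\end{equation}

\subsection{The class of potentials}

From now on $A$ and $B$ are any real continuous functions on $\left]-\infty,0\right[$ which are bounded and integrable on $\left]-\infty,-1\right]$ and satisfy
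\begin{equation}\label{eq:hyp}
A(x)\to\frac1l,\qquad B(x)=-\frac lx+O(1),\qquad x\to0.
\end{equation}
This includes the generalized potentials of \cite[Section 2.3]{IR14}, which are smooth, decay exponentially and satisfy \eqref{eq:hyp}. It also includes the physical case. Indeed $B\,dx=F^{-1/2}dr$ is integrable near the simple zero $r_0$, and $A\leq B/r_0$. As $r\to\infty$ we have $-x=l^2/r+O(r^{-3})$ and $B=r/l+O(r^{-1})$, which gives \eqref{eq:hyp}.

The following definition allows us to treat $H_m$ and $H_c$ together. We write $\abs V$ for the operator norm of a matrix $V$.

\begin{defi}
A continuous function $V$ on $\left]-\infty,0\right[$, with values in the Hermitian $4\times4$ matrices, is \emph{admissible} if it is bounded and integrable on $\left]-\infty,-1\right]$ and if $V(x)-\frac\mu x\gamma^0$ is bounded on $\left[-1,0\right[$ for some $\mu\geq0$.
\end{defi}

The potentials $V_s$ are admissible with $\mu=ml$, and $V=0$ is admissible with $\mu=0$.

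\section{The Hamiltonian}\label{sec:ham}

We first solve the radial equation near $x=0$. The same formula gives self-adjointness and shows that the field cannot concentrate at the boundary. Scalar products are antilinear in the first variable, and $u^*v$ denotes the one of $\C^4$.

\subsection{Behavior at the boundary}

Fix an admissible $V$ and set
\[
L=-i\Gamma\partial_x+V,\qquad \cD=\{u\in\h;\ Lu\in\h\},\qquad \norm u_L=\norm u+\norm{Lu}.
\]
For each $a<0$, the potential is bounded on $\left]-\infty,a\right]$, so the elements of $\cD$ belong to $H^1(\left]-\infty,a\right[)$. In particular they are continuous and tend to $0$ at $-\infty$.

The matrix $S=-i\gamma^1=-i\Gamma\gamma^0$ is a Hermitian involution. Let $E_\pm=\ker(S\mp1)$, and write $u=u_++u_-$ with $u_\pm\in E_\pm$. Since $\Gamma$ anticommutes with $S$, it exchanges $E_+$ and $E_-$. Note also that
\begin{equation}\label{eq:uplus}
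(\gamma^1+i)u=2iu_+=i\,(u_1+u_3,\ u_2-u_4,\ u_1+u_3,\ u_4-u_2).
\end{equation}

\begin{lem}\label{lem:bdry}
Let $u\in\cD$.
\begin{enumerate}
\item[i)] If $\mu\geq\frac12$, then $u_+=O(1)$ and $u_-=o(\abs x^{1/2})$ as $x\to0$.
\item[ii)] If $\mu<\frac12$, then $u_\pm=\abs x^{\pm\mu}c_\pm(u)+o(\abs x^{1/2})$ as $x\to0$, for some vectors $c_\pm(u)\in E_\pm$.
\item[iii)] There are constants $C,\delta>0$, depending only on $V$, such that
\[
\norm u_{L^2(]-\epsilon,0[)}\leq C\epsilon^{\delta}\norm u_L,\qquad 0<\epsilon<1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $u'=i\Gamma(Lu-Vu)$. Hence $g=u'-\frac\mu xSu$ satisfies $\norm g_{L^2(]-1,0[)}\leq C\norm u_L$. The equations $u_\pm'=\pm\frac\mu xu_\pm+g_\pm$ are solved on $\left]-1,0\right[$ by
\[
u_\pm(x)=\abs x^{\pm\mu}c_\pm+r_\pm(x),\qquad
r_\pm(x)=\int_{b_\pm}^x\Big(\frac xy\Big)^{\pm\mu}g_\pm(y)\,dy,\qquad c_\pm\in E_\pm .
\]
We take $b_-=0$. We take $b_+=0$ if $\mu<\frac12$, and $b_+=-1$ otherwise. When $b_\pm=0$, the Cauchy--Schwarz inequality gives
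\begin{equation}\label{eq:rem}
\abs{r_\pm(x)}^2\leq\frac{\abs x}{1\mp2\mu}\,\norm g_{L^2(]x,0[)}^2=o(\abs x).
\end{equation}
This proves ii). When $b_+=-1$, the kernel is at most $1$, so $\abs{r_+}\leq\norm g_{L^2(]-1,0[)}$.

In all cases $\abs{r_\pm}\leq C\norm u_L$ on $\left]-1,0\right[$. Therefore $\abs x^{\pm\mu}c_\pm=u_\pm-r_\pm$ has norm at most $C\norm u_L$ in $L^2(\left]-1,0\right[)$. It follows that $\abs{c_\pm}\leq C\norm u_L$, and that $c_-=0$ if $\mu\geq\frac12$. This proves i). It also shows that, on $\left]-1,0\right[$, we have $\abs{u(x)}\leq C\norm u_L$ if $\mu\geq\frac12$ and $\abs{u(x)}\leq C\abs x^{-\mu}\norm u_L$ if $\mu<\frac12$. Squaring and integrating gives iii).
\end{proof}

\subsection{Self-adjointness on one harmonic}

Let $H_V$ be the operator $L$ with domain $\cD$ if $\mu\geq\frac12$, and with domain $\{u\in\cD;\ c_+(u)=0\}$ if $\mu<\frac12$. By \eqref{eq:uplus} and Lemma~\ref{lem:bdry}~ii), the condition $c_+(u)=0$ is equivalent to $(\gamma^1+i)u=o(\abs x^{1/2})$.

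\begin{prop}\label{prop:sarad}
The operator $H_V$ is self-adjoint.
\end{prop}

\begin{proof}
For $u,v\in\cD$, integration by parts gives
\[
\ip{Lu}{v}-\ip{u}{Lv}=i\lim_{x\to0}u^*\Gamma v=i\lim_{x\to0}\big(u_+^*\Gamma v_-+u_-^*\Gamma v_+\big).
\]
By Lemma~\ref{lem:bdry}, the last limit is $0$ if $\mu\geq\frac12$, and is $c_+(u)^*\Gamma c_-(v)+c_-(u)^*\Gamma c_+(v)$ if $\mu<\frac12$. So $H_V$ is symmetric. Its domain contains $C_0^\infty$, so its adjoint is a restriction of $(L,\cD)$. This settles the case $\mu\geq\frac12$.

Let $\mu<\frac12$ and $v\in D(H_V^*)$. Put $u=\zeta(x)\abs x^{-\mu}\Gamma c_+(v)$, where $\zeta$ is smooth, equals $1$ near $0$ and vanishes for $x\leq-1$. Near $0$ we have $u'=\frac\mu xSu$, hence $Lu=(V-\frac\mu x\gamma^0)u$ is square integrable. Thus $u\in D(H_V)$ and $c_-(u)=\Gamma c_+(v)$. The formula above gives $\abs{c_+(v)}^2=0$, that is, $v\in D(H_V)$.
\end{proof}

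\subsection{The full Hamiltonian}

Set $H_m^{s,n}=H_{V_s}$. The direct sum $\bigoplus H_m^{s,n}$ is self-adjoint, so Proposition~\ref{prop:sa} is contained in the next statement.

\begin{prop}\label{prop:sum}
We have $H_m=\bigoplus H_m^{s,n}$.
\end{prop}

\begin{proof}
For $2ml\geq1$ the two domains agree by definition. Let $2ml<1$. Condition \eqref{eq:MIT} passes to each component, so $H_m\subset\bigoplus H_m^{s,n}$. Elements of the domain of the direct sum with finitely many nonzero components form a core, and they satisfy \eqref{eq:MIT}. Hence the direct sum is the closure of $H_m$.

This already identifies the group $e^{-itH_m}$, which is all that the later sections need. For completeness we check, with the angular estimate of \cite{Ba}, that every $\varphi$ in the domain of the direct sum satisfies \eqref{eq:MIT}. Let $u=\varphi_{s,n}$, $f=H_m^{s,n}u$ and $k=s+\frac12$. The Hermitian involution $T=-i\gamma^1\gamma^2$ anticommutes with $S$, and
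\[
u'=-mBSu+kATu+i\Gamma f,\qquad\text{so that}\qquad (u^*Tu)'=2kA\abs u^2+2\re(iu^*T\Gamma f).
\]
Moreover $u^*Tu=2\re(u_+^*Tu_-)\to0$ as $x\to0$. Fix a smooth cut-off $0\leq\zeta\leq1$, equal to $1$ on some interval $\left]-\eta,0\right[$ with $0<\eta<1$, and supported where $A\geq\frac1{2l}$. Integrating $(\zeta^2u^*Tu)'$ gives
\[
\frac{k}{2l}\norm{\zeta u}\leq\norm{\zeta'}_\infty\norm u+\norm f.
\]
Hence the functions $g_{s,n}=u'-\frac{ml}xSu=-m(B+\frac lx)Su+kATu+i\Gamma f$ have square summable norms in $L^2(\left]-\eta,0\right[)$. Since $c_+(\varphi_{s,n})=0$, summing \eqref{eq:rem} over $(s,n)$ yields \eqref{eq:MIT}.
\end{proof}

\section{Propagation estimates}\label{sec:prop}

This section contains the main step, an integrated decay estimate away from the boundary. Combined with Lemma~\ref{lem:bdry}~iii), it gives the decay of the local energy up to the boundary.

\subsection{Integrated decay}

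\begin{lem}\label{lem:comm}
For $j=1,2$, let $V^{(j)}$ be admissible, $H_j=H_{V^{(j)}}$, $\varphi_j\in D(H_j)$ and $u_j(t)=e^{-itH_j}\varphi_j$. Let $Q(x)$ be a bounded Lipschitz matrix function which commutes with $\Gamma$ and vanishes near $x=0$. Then
\begin{equation}\label{eq:comm}
\frac d{dt}\ip{u_2}{Qu_1}=\big\langle u_2,\big(\Gamma Q'+iV^{(2)}Q-iQV^{(1)}\big)u_1\big\rangle.
\end{equation}
\end{lem}

\begin{proof}
The derivative equals $i\ip{H_2u_2}{Qu_1}-i\ip{u_2}{QH_1u_1}$. Integrate by parts in the first term. There is no boundary term, because $Q$ vanishes near $0$ and $u_1,u_2$ are in $H^1$ away from $0$. The terms containing $u_1'$ cancel because $Q$ commutes with $\Gamma$.
\end{proof}

\begin{prop}\label{prop:mor}
Let $V$ be admissible and $a<0$. Let $w$ be a bounded integrable function on $\left]-\infty,a\right]$ with $w\geq\abs V$. Then, for $\varphi\in D(H_V)$ and $u(t)=e^{-itH_V}\varphi$,
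\begin{equation}\label{eq:mor}
\int_\R\int_{-\infty}^a w(x)\,\abs{u(t,x)}^2\,dx\,dt\leq\Big(\exp\Big(2\int_{-\infty}^aw\Big)-1\Big)\norm\varphi^2 .
\end{equation}
\end{prop}

\begin{proof}
Put $G(x)=\exp\big(2\int_x^aw\big)-1$ for $x\leq a$, and $G(x)=0$ for $x>a$. This function is nonnegative, bounded and Lipschitz. Take $Q=-G\Gamma$. For almost every $x<a$ we have, in the sense of Hermitian matrices,
\[
\Gamma Q'+i[V,Q]\geq-G'-2G\abs V\geq 2w(1+G)-2Gw=2w .
\]
So \eqref{eq:comm} gives
\[
\frac d{dt}\ip{u}{Qu}\geq2\int_{-\infty}^aw\abs u^2\,dx .
\]
Integrate in $t$ and use $\abs{\ip u{Qu}}\leq\norm G_\infty\norm\varphi^2$.
\end{proof}

\begin{rem}
For $V=V_s$, the constant in \eqref{eq:mor} grows exponentially with $s$; compare the exponentially accurate quasimodes of \cite{IR16}. This does no harm, because the harmonics will be summed using unitarity alone.
\end{rem}

\subsection{Decay of the local energy}

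\begin{cor}\label{cor:loc}
Let $V$ be admissible and $\varphi\in D(H_V)$. Then $\norm{e^{-itH_V}\varphi}_{L^2(]-2,0[)}\to0$ as $t\to\pm\infty$.
\end{cor}

\begin{proof}
Let $u(t)=e^{-itH_V}\varphi$ and $0<\epsilon<1$. Apply Proposition~\ref{prop:mor} with $a=-\epsilon$ and $w=\abs V+\one_{[-2,0[}$. It shows that $t\mapsto\norm{u(t)}^2_{L^2(]-2,-\epsilon[)}$ is integrable on $\R$. The derivative of this function is bounded by $2\norm\varphi\norm{H_V\varphi}$, so the function tends to $0$ as $t\to\pm\infty$. On the remaining interval, Lemma~\ref{lem:bdry}~iii) gives, for all $t$,
\[
\norm{u(t)}_{L^2(]-\epsilon,0[)}\leq C\epsilon^\delta\norm{u(t)}_L=C\epsilon^\delta\norm\varphi_L .
\]
Since $\epsilon$ is arbitrary, the result follows.
\end{proof}

\section{Asymptotic completeness}\label{sec:ac}

We now compare two arbitrary admissible potentials. The statement is symmetric in the two, so a single argument produces both wave operators.

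\subsection{The comparison operator}

For $V=0$ we have $\cD=H^1(\left]-\infty,0\right[;\C^4)$ and $c_+(u)=u_+(0)$. By \eqref{eq:uplus}, the corresponding operator $H_0$ is $-i\Gamma\partial_x$ with the boundary conditions $u_1(0)=-u_3(0)$ and $u_2(0)=u_4(0)$. The operator $H_c$ is the direct sum of one copy of $H_0$ for each $(s,n)$. It is self-adjoint by Proposition~\ref{prop:sarad}.

\subsection{The wave operators}

\begin{theo}[Completeness on one harmonic]\label{th:rad}
Let $V^{(1)}$ and $V^{(2)}$ be admissible, and let $H_j=H_{V^{(j)}}$. Then $e^{itH_2}e^{-itH_1}$ has strong limits on $\h$ as $t\to\pm\infty$.
\end{theo}

\begin{proof}
Let $\chi$ be the continuous function equal to $1$ for $x\leq-2$, equal to $0$ for $x\geq-1$, and affine in between. Set
\[
Z(t)=e^{itH_2}\chi e^{-itH_1},\qquad w=\abs{V^{(1)}}+\abs{V^{(2)}}+\one_{[-2,0[}.
\]
Let $\varphi_j\in D(H_j)$ and $u_j(t)=e^{-itH_j}\varphi_j$. Proposition~\ref{prop:mor} applies to both $u_1$ and $u_2$, with this $w$ and $a=-1$. By \eqref{eq:comm} with $Q=\chi$ and the Cauchy--Schwarz inequality, for $t<t'$,
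\begin{align*}
\abs{\ip{\varphi_2}{(Z(t')-Z(t))\varphi_1}}
&\leq\int_t^{t'}\!\!\int_{-\infty}^{-1}w\,\abs{u_1}\,\abs{u_2}\,dx\,d\tau\\
&\leq C\norm{\varphi_2}\Big(\int_t^{t'}\!\!\int_{-\infty}^{-1}w\,\abs{u_1}^2\,dx\,d\tau\Big)^{1/2},
\end{align*}
where $C$ depends only on $w$. Take the supremum over the unit vectors $\varphi_2$ of the dense subspace $D(H_2)$. By \eqref{eq:mor} for $u_1$, the last integral tends to $0$ when $t$ and $t'$ both tend to $+\infty$, or both to $-\infty$. Hence $Z(t)\varphi_1$ converges as $t\to\pm\infty$. By Corollary~\ref{cor:loc},
\[
\norm{e^{itH_2}e^{-itH_1}\varphi_1-Z(t)\varphi_1}=\norm{(1-\chi)u_1(t)}\to0 .
\]
So the limits exist on $D(H_1)$, and then on $\h$ by density and unitarity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:rad} to the pairs $(V_s,0)$ and $(0,V_s)$. By Proposition~\ref{prop:sum}, the limits defining $\Omega$ and $W$ exist on every finite sum of harmonics. Such sums are dense and the operators involved are unitary, so the limits exist on $\cH$ and are isometries. For $\varphi,\psi\in\cH$,
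\[
\ip{\Omega\varphi}{\psi}=\lim_{t\to\infty}\ip{\varphi}{e^{itH_m}e^{-itH_c}\psi}=\ip{\varphi}{W\psi}.
\]
Thus $\Omega^*=W$. An isometry whose adjoint is an isometry is unitary. The argument for $t\to-\infty$ is identical.
\end{proof}

\begin{rem}
Sections \ref{sec:prop} and \ref{sec:ac} use only that $H_V$ is a self-adjoint restriction of $(L,\cD)$. Theorem~\ref{th:main} therefore holds for any self-adjoint boundary condition imposed separately on each harmonic.
\end{rem}

\section{Asymptotic velocity}\label{sec:vel}

The comparison dynamics becomes a translation once the half-line is unfolded, by a reflection already used in \cite{IR14}. The wave operators then carry the result over to $H_m$.

\begin{proof}[Proof of Theorem~\ref{th:vel}]
Define a unitary operator $U:\h\to L^2(\R;\C^2)$ by
\[
(Uu)(y)=\begin{cases}\big(u_1(y),\,u_4(y)\big),&y<0,\\[2pt] \big(-u_3(-y),\,u_2(-y)\big),&y>0.\end{cases}
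\]
The boundary conditions of $H_0$ say that $Uu$ is continuous at $0$. Hence $UH_0U^{-1}=-i\partial_y$ with domain $H^1(\R;\C^2)$, and $U\cA U^{-1}$ is the multiplication by $y$. Consequently, on each harmonic, $e^{itH_c}J(\cA/t)e^{-itH_c}$ is conjugated by $U$ to the multiplication by $J(1+y/t)$. By dominated convergence it tends strongly to $J(1)\,\mathrm{Id}$ on each harmonic, and hence on $\cH$. Finally,
\[
e^{itH_m}J\Big(\frac\cA t\Big)e^{-itH_m}
=\big(e^{itH_m}e^{-itH_c}\big)\Big(e^{itH_c}J\Big(\frac\cA t\Big)e^{-itH_c}\Big)\big(e^{itH_c}e^{-itH_m}\big).
\]
The three factors are uniformly bounded and converge strongly, so their product tends strongly to $J(1)\,W\Omega=J(1)\,\mathrm{Id}$.
\end{proof}

Applied to $J(\cdot/R)$, the theorem gives the limit $J(1/R)\,\mathrm{Id}$, which tends to $\mathrm{Id}$ as $R\to\infty$ when $J(0)=1$. This is the remaining assertion of the asymptotic velocity theorem of \cite{IR14}. The spectral properties of $H_m$ now come as a consequence.

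\begin{cor}
For every $m>0$, the spectrum of $H_m$ is $\R$ and is purely absolutely continuous.
\end{cor}

\begin{proof}
The definition of $\Omega$ gives $\Omega e^{-itH_m}=e^{-itH_c}\Omega$. So $H_m$ is unitarily equivalent to $H_c$, hence to a direct sum of copies of $-i\partial_y$ on $L^2(\R)$.
\end{proof}

\end{document}
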